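\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Lf}{\mathfrak{f}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\half}{\tfrac12}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Lie algebras without Novikov structures]{The smallest nilpotent Lie algebras without a Novikov structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over every field of characteristic zero, all pairs $(c,d)$ for which
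some $c$-step nilpotent Lie algebra of dimension $d$ has no Novikov structure.
For $c=3$ the answer is $d\ge 9$; the example of Burde, Dekimpe and Vercammen has
dimension $13$. Over an algebraically closed field we classify the nine-dimensional
three-step examples: there are five algebras and a one-parameter family.
We also show that every three-step nilpotent Lie algebra acquires a Novikov structure
when a suitable abelian factor is added, and that this fails in every higher class.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and all algebras are finite-dimensional
over $k$.

\begin{defi}
A {\it Novikov structure} on a Lie algebra $\Lg$ is a bilinear product on $\Lg$ such that,
for all $x,y,z\in\Lg$,
\begin{align}
x\cdot y-y\cdot x & =[x,y], \label{comm}\\
x\cdot (y\cdot z)-y\cdot (x\cdot z) & = [x,y]\cdot z, \label{lsa}\\
(x\cdot y)\cdot z & =(x\cdot z)\cdot y. \label{nov}
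\end{align}
\end{defi}

We write $R(a)x=x\cdot a$, so that \eqref{nov} reads $[R(y),R(z)]=0$. The center of $\Lg$ is
$Z(\Lg)$, and the lower central series is $\ga_1=\Lg$, $\ga_{i+1}=[\Lg,\ga_i]$. We call $\Lg$
$c$-step nilpotent if $\ga_c\ne 0=\ga_{c+1}$.

If $\ga_3=0$, then $x\cdot y=\half[x,y]$ is a Novikov structure. Burde and Dekimpe \cite{BD}
proved existence for $3$-step nilpotent Lie algebras with at most three generators, and
non-existence for the free $4$-step nilpotent Lie algebra on two generators, which has
dimension $8$. Burde \cite{BU} settled the complex filiform Lie algebras of dimension at most
$7$, and found $6$-step examples of dimension $7$ without a Novikov structure.
Burde, Dekimpe and Vercammen \cite{BDV} proved existence for all free $3$-step nilpotent
Lie algebras. They also gave the first $3$-step example of non-existence. It has dimension
$13$, and the proof is an elimination in $2197$ unknowns. We are not aware of a smaller
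$3$-step example in the literature. For more on the subject see \cite{VER}.

Our main result gives the exact range of dimensions for each nilpotency class.

\begin{thm}\label{main}
Put $d_3=9$, $d_5=7$, and $d_c=c+1$ for $c\ge 6$. Put $d_4=7$ if every element of $k$ is a
square, and $d_4=6$ otherwise. Then for $c\ge 3$ there is a $c$-step nilpotent Lie algebra of
dimension $d$ over $k$ without a Novikov structure if and only if $d\ge d_c$.
\end{thm}

For $k=\mathbb{C}$, the statements $d_5\ge 7$ and $d_6=7$ are contained in \cite{BU}.
In the $3$-step case we also find all examples of minimal dimension. Let $\Lg_1$ be the Lie
algebra with basis $x,y,u_1,u_2,w,v_1,v_2,z_1,z_2$ and nonzero brackets
\begin{equation}\label{g1}
[x,y]=[u_1,u_2]=w,\qquad [x,u_i]=v_i,\qquad [y,v_i]=[u_i,w]=z_i \quad (i=1,2).
\end{equation}
Further Lie algebras on the same basis are obtained by adding to \eqref{g1} the following brackets:
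\begin{center}
\begin{tabular}{l|l}
$\Lg_2$ & $[x,v_2]=z_1$\\
$\Lg_3$ & $[u_2,v_2]=z_1$\\
$\Lg_4$ & $[u_2,v_2]=z_1,\quad [x,v_2]=z_1$\\
$\Lg_5$ & $[u_2,v_2]=z_2,\quad [u_1,v_1]=z_1$\\
$\Lg_6(\lambda)$ & $[u_2,v_2]=z_2,\quad [x,v_2]=\lambda z_1\qquad (\lambda\in k)$
\end{tabular}
\end{center}

\begin{thm}\label{class}
The Lie algebras $\Lg_1,\ldots,\Lg_5,\Lg_6(\lambda)$ are pairwise non-isomorphic and have no
Novikov structure. If $k$ is algebraically closed, then every $3$-step nilpotent Lie algebra of
dimension $9$ without a Novikov structure is isomorphic to one of them.
\end{thm}

None of the proofs needs a computer. They rest on the fact that the right multiplications
are $\half$-derivations in the sense of Filippov \cite{FIL}. The corresponding identity already
appears in \cite[Section 2]{BDV}. The strategy of computing $\half$-derivations first and
compatible products afterwards was used for transposed Poisson algebras in \cite{FKL}.

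\section{Right multiplications in Novikov algebras}

A {\it $\half$-derivation} of $\Lg$ is a linear map $\phi\colon\Lg\to\Lg$ with
\[
2\phi[x,y]=[\phi x,y]+[x,\phi y]\qquad (x,y\in\Lg).
\]
Scalars are $\half$-derivations. By induction, a $\half$-derivation with
$\phi(\Lg)\subseteq\ga_{1+j}$, $j\ge 0$, satisfies $\phi(\ga_i)\subseteq\ga_{i+j}$ for all $i$.
If $\Lg$ is graded, the homogeneous components of a $\half$-derivation are $\half$-derivations.

\begin{lem}\label{half}
A product satisfying \eqref{comm} is a Novikov structure if and only if the operators $R(a)$
are pairwise commuting $\half$-derivations.
\end{lem}

\begin{proof}
Assume \eqref{comm} and \eqref{nov}. Then $(y\cdot z)\cdot x-(x\cdot z)\cdot y=-[x,y]\cdot z$, and so
\[
x\cdot(y\cdot z)-y\cdot(x\cdot z)-[x,y]\cdot z=[x\cdot z,y]+[x,y\cdot z]-2[x,y]\cdot z. \qedhere
\]
\end{proof}

We will use the following results from \cite[Section 2]{BDV}: for any Novikov structure on $\Lg$,
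the subspaces $\ga_2$ and $Z(\Lg)$ are two-sided ideals, and $Z(\Lg)\cdot\ga_2=0$.

\begin{defi}
A {\it weak Novikov structure} on $\Lg$ is a product satisfying \eqref{comm} such that all $R(a)$ are
$\half$-derivations, $[R(a),R(b)](\Lg)\subseteq Z(\Lg)$ for all $a,b$, and $[R(a),R(b)]=0$ if
$b\in\ga_2$.
\end{defi}

\begin{lem}\label{product}
Suppose that $\Lg\times\Lh$ has a Novikov structure.
\begin{itemize}
\item[(a)] If $Z(\Lh)\subseteq[\Lh,\Lh]$, then $\Lg$ has a Novikov structure.
\item[(b)] If $\Lh$ is abelian, then $\Lg$ has a weak Novikov structure.
\end{itemize}
\end{lem}

\begin{proof}
For $x,a\in\Lg$ write $x\cdot a=x\circ a+e(x,a)$ with $x\circ a\in\Lg$ and $e(x,a)\in\Lh$. The
projection $\pi$ onto $\Lg$ is a Lie homomorphism. Hence $\circ$ satisfies \eqref{comm}, and its
right multiplications are $\half$-derivations. By \eqref{nov},
\begin{equation}\label{defect}
(x\circ a)\circ b-(x\circ b)\circ a=\pi\bigl(e(x,b)\cdot a-e(x,a)\cdot b\bigr).
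\end{equation}
For $y\in\Lh$ we have $[x\cdot a,y]+[x,y\cdot a]=0$, where the first term lies in $\Lh$ and the second
in $\Lg$. Thus $e(x,a)\in Z(\Lh)$.

(a) Every $\half$-derivation of $\Lg\times\Lh$ maps $[\Lh,\Lh]$ into $\Lh$, so \eqref{defect} vanishes.

(b) The center of $\Lg\times\Lh$ is a two-sided ideal, so \eqref{defect} lies in $Z(\Lg)$. If
$b\in[\Lg,\Lg]$, then $e(x,b)=0$ and $e(x,a)\cdot b=0$ by the results just quoted.
\end{proof}

\section{Existence on 3-step nilpotent Lie algebras}

Suppose that $\Lg=V_1\oplus V_2\oplus V_3$ as a vector space, where $V_3$ is central and
\[
[V_1,V_1]\subseteq V_2\oplus V_3,\qquad [V_1,V_2]\subseteq V_3,\qquad [V_2,V_2]=0.
\]
Discarding the $V_3$-component of the brackets $[V_1,V_1]$ gives a graded Lie algebra $\gr\Lg$.
For a $3$-step nilpotent $\Lg$ we take $V_3=\ga_3$ and $V_2\oplus V_3=\ga_2$, unless stated
otherwise. We then call $(n,m,r)=(\dim V_1,\dim V_2,\dim V_3)$ the {\it type} of $\Lg$.

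\begin{defi}
An {\it admissible family} on $\gr\Lg$ consists of pairwise commuting $\half$-derivations $D_a$ of
degree one, depending linearly on $a\in V_1$, such that $D_ba-D_ab=[a,b]$ in $\gr\Lg$ for all
$a,b\in V_1$.
\end{defi}

For maps of degree one, the $\half$-derivation rule and the commutation need only be checked on
$V_1$. An admissible family passes to the quotient by any subspace of $V_3$.

\begin{lem}\label{lift}
{\rm (a)} If $\gr\Lg$ has an admissible family, then $\Lg$ has a Novikov structure.

{\rm (b)} Let $\Lg=\gr\Lg$ be $3$-step nilpotent, and suppose that every $\half$-derivation of degree zero
is scalar. If $\Lg$ has a Novikov structure, then it has an admissible family.
\end{lem}

\begin{proof}
(a) Let $\psi(x,a)$ be the $V_3$-component of $[x,a]$. For $x,a\in V_1$ and $w\in V_2$ put
\[
x\cdot a=D_ax+\half\psi(x,a),\qquad w\cdot a=D_aw,\qquad a\cdot w=D_aw+[a,w],
\]
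and let the remaining products of homogeneous elements be zero. Then \eqref{comm} holds.
For $a\in V_1$, the map $R(a)$ differs from $D_a$ by a map $V_1\to V_3$, and each $R(w)$ is itself such a
map. So Lemma \ref{half} applies.

(b) For $a\in V_1$, the operator $R(a)$ has components of degree $0$, $1$ and $2$ only. The first is a
scalar $\lambda(a)$, and \eqref{comm} gives $\lambda(b)a=\lambda(a)b$. As $\dim V_1\ge2$, we get
$\lambda=0$. The components of degree one now form an admissible family.
\end{proof}

For $a\in V_1$ define $I_ax=[x,a]$ on $V_1$ and $I_aw=\half[w,a]$ on $V_2$, with brackets taken in
$\gr\Lg$. By the Jacobi identity, $I_a$ is a $\half$-derivation of degree one, and
$[I_a,I_b]x=\half[x,[b,a]]$.

\begin{prop}\label{exist}
Let $\Lg$ be $3$-step nilpotent of type $(n,m,r)$. Then $\gr\Lg$ has an admissible family in each of the
following cases:
\begin{itemize}
\item[(a)] $V_1=U_1\oplus U_2$ with $[U_1,U_1]=[U_2,U_2]=0$ in $\gr\Lg$;
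\item[(b)] $m\le 2$;
\item[(c)] $m=\binom n2$;
\item[(d)] $r=1$.
\end{itemize}
\end{prop}

\begin{proof}
We work in $\gr\Lg$.

(a) Take $D_a=I_{\pi a}$, where $\pi$ is the projection onto $U_1$ along $U_2$.

(b) By Scharlau's classification \cite{SCH}, a vector space with two alternating forms, over any field,
is the direct sum of two subspaces that are totally isotropic for both forms. So (a) applies.

(c) Here $\gr\Lg$ is a quotient of a free $3$-step nilpotent Lie algebra by a subspace of $\ga_3$. The
Novikov structure of \cite[Proposition 3.1]{BDV} on the free algebra respects the grading. Hence its right
multiplications by elements of degree one form an admissible family.

(d) Identify $V_3$ with $k$ and put $b(x,y,z)=[x,[y,z]]$ for $x,y,z\in V_1$. Let
$U_0=\{x\in V_1\mid [x,V_2]=0\}$, and choose a complement $U_1$ of $U_0$ in $V_1$. Define a trilinear
form on $V_1$ by
\[
S(x,y,z)=\begin{cases}
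b(x,y,z) & \text{if } z\in U_0,\\
\frac13\bigl(b(x,y,z)+b(y,x,z)\bigr) & \text{if } x,y,z\in U_1,\\
0 & \text{if } z\in U_1, \text{ and $x$ or $y$ lies in } U_0.
\end{cases}
\]
By the Jacobi identity, $S$ is symmetric in $x$ and $y$, and $S(x,y,z)-S(x,z,y)=b(x,y,z)$. Moreover $S$
vanishes for $x\in U_0$. The bracket induces a surjection $V_2\to(V_1/U_0)^*$, so there is a bilinear map
$P\colon V_1\times V_1\to V_2$ with $[x,P(y,z)]=S(x,y,z)$. The map
$E(y,z)=[y,z]-P(y,z)+P(z,y)$ is skew-symmetric with central values. Put
$D_zy=P(y,z)+\half E(y,z)$ and $D_z(V_2)=0$. Then $[D_zx,y]+[x,D_zy]=0$ by the symmetry of $S$, and the
$D_z$ form an admissible family.
\end{proof}

If $n\le3$, then (b) or (c) holds, which recovers the result of \cite{BD}. We obtain the lower bound in
Theorem \ref{main} for $c=3$.

\begin{cor}\label{lower}
A $3$-step nilpotent Lie algebra without a Novikov structure satisfies $n\ge4$, $m\ge3$ and $r\ge2$.
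In particular its dimension is at least $9$.
\end{cor}

The next result shows that larger $3$-step examples cannot be obtained simply by adding abelian factors.

\begin{prop}\label{stable}
If $\Lg$ is $3$-step nilpotent of type $(n,m,r)$, then $\Lg\times k^{n(n+1)/2}$ has a Novikov structure.
\end{prop}

\begin{proof}
Identify the abelian factor with the symmetric square $S^2V_1$ and place it in degree two. For
$a,x,y\in V_1$ and $w\in V_2$ put, with brackets in $\gr\Lg$,
\[
D_ax=\half[x,a]+xa,\qquad D_aw=\tfrac14[w,a],\qquad
D_a(xy)=-\tfrac1{24}\bigl([x,[y,a]]+[y,[x,a]]\bigr).
\]
These maps are $\half$-derivations with $D_ba-D_ab=[a,b]$. The Jacobi identity gives
\[
D_bD_ax-D_aD_bx=\bigl(\tfrac18-\tfrac3{24}\bigr)[x,[a,b]]=0 .
\]
Now apply Lemma \ref{lift}(a).
\end{proof}

\section{The non-existence of Novikov structures in dimension nine}

Let $C$ be a commutative associative algebra of dimension $3$ with unit $1$. We identify $k$ with $k1$,
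put $X=C/k$, and write $\bar s$ for the class of $s\in C$. Let $\om$ be a nonzero alternating form on
$X$, also viewed as a form on $C$. Since $\dim X=2$,
\begin{equation}\label{cyc}
\om(u,t)\bar s-\om(u,s)\bar t=\om(s,t)\bar u\qquad (s,t,u\in C).
\end{equation}
Let $\tau$ be an endomorphism of $X$ of trace zero.

\begin{defi}
Let $C'=\{s'\mid s\in C\}$ be a copy of $C$. The graded Lie algebra $\Lg(C,\om,\tau)$ has components
$V_1=kx\oplus C$, $V_2=C'$, $V_3=X$ and brackets
\begin{align}
[x,s]&=s', & [s,t]&=\om(s,t)1', \label{b1}\\
[s,t']&=\ov{st}, & [x,t']&=\tau\bar t. \label{b2}
\end{align}
\end{defi}

The Jacobi identity follows from \eqref{cyc} and the commutativity of $C$. Choose a basis $1,u_1,u_2$ of
$C$ with $\om(u_1,u_2)=1$, and put $y=1$, $w=1'$, $v_i=u_i'$, $z_i=\bar u_i$. Then the brackets
\eqref{g1} hold. For example, $\Lg_1$ is the case where $\tau=0$ and all $u_iu_j=0$.

We first determine the $\half$-derivations of degree zero, in slightly greater generality.

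\begin{lem}\label{deg0}
Let $\Lg=V_1\oplus V_2\oplus V_3$ be a graded Lie algebra generated by $V_1$, with $V_1$, $V_2$ and the
brackets \eqref{b1} as above. Put $z(s)=[s,1']$. Suppose that $z(u_1)$ and $z(u_2)$ are linearly
independent, and that their span contains $[u_1,u_2']$, $[u_2,u_1']$ and $[x,V_2]$. Then every
$\half$-derivation $\phi$ of degree zero is scalar.
\end{lem}

\begin{proof}
The Jacobi identity gives $[1,s']=z(s)$ and $z(1)=0$. Write $\phi x=\alpha x+p$ and
$\phi s=\theta(s)x+Ms$, where $p,Ms\in C$. Applying $\phi$ to \eqref{b1} yields
\begin{align}
2\phi s'&=\alpha s'+(Ms)'+\om(p,s)1', \label{d1}\\
2\om(s,t)\phi 1'&=\theta(s)t'-\theta(t)s'+\bigl(\om(Ms,t)+\om(s,Mt)\bigr)1'. \label{d2}
\end{align}
Setting $s=1$ in \eqref{d2} gives $\theta(1)=0$ and $\theta(t)=\om(M1,t)$. Modulo $k1'$, the right side of
\eqref{d2} is then $-\om(s,t)(M1)'$ by \eqref{cyc}, whereas the left side is $\om(s,t)(M1)'$ by
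\eqref{d1}. Thus $M1=\delta\in k$ and $\theta=0$. So $M$ induces a map $\ov M$ on $X$, and
$\tr\ov M=\alpha+\delta$ by \eqref{d1} and \eqref{d2}. Applying $2\phi$ to $[1,s']=[s,1']$ gives
\[
\delta z(s)+\half\bigl(\alpha z(s)+z(Ms)\bigr)=z(Ms)+\half(\alpha+\delta)z(s).
\]
Hence $\ov M=\delta\id$ and $\alpha=\delta$.

After subtracting $\delta\id$ from $\phi$, we have $\phi x=p$, $\phi s=\lambda(s)1$ and
$\phi s'=\chi(s)1'$, where $\lambda(1)=0$ and $2\chi(s)=\lambda(s)+\om(p,s)$. In particular $\phi z(s)=0$
for all $s$. For $\{i,j\}=\{1,2\}$ we conclude that
\[
0=2\phi[u_i,u_j']=\lambda(u_i)z(u_j)+\chi(u_j)z(u_i).
\]
So $\lambda=\chi=0$ and $p\in k$. Finally $0=2\phi[x,s']=p\,z(s)$ gives $p=0$. Therefore $\phi=0$.
\end{proof}

For $\rho,\eta\in C$ define
\[
\Theta_{\rho,\eta}\colon C\to X,\qquad \Theta_{\rho,\eta}(s)=\tau\,\ov{\rho s}-\ov{\eta s}.
\]

\begin{lem}\label{deg1}
The $\half$-derivations of degree one of $\Lg(C,\om,\tau)$ are the maps $D_{\rho,\eta}$, for
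$\rho,\eta\in C$, given by
\[
x\mapsto\eta',\qquad s\mapsto\bigl(\rho s+\om(\mu,s)\bigr)',\qquad s'\mapsto\half\Theta_{\rho,\eta}(s),
\qquad\text{where }\mu=\Theta_{\rho,\eta}(1).
\]
Two of them, with data $(\rho_i,\eta_i,\mu_i)$ for $i=1,2$, commute if and only if
\begin{equation}\label{commute}
\rho_1\eta_2-\rho_2\eta_1=\om(\mu_1,\mu_2).
\end{equation}
\end{lem}

\begin{proof}
Let $D$ be a linear map of degree one with $Dx=\eta'$ and $D1=\rho'$. The $\half$-derivation rule for the
pairs $(1,s)$ says that $Ds=(\rho s+\om(\mu,s))'$ for some $\mu\in X$. For the pairs $(x,s)$ it then says
that $2Ds'=\Theta_{\rho,\eta}(s)$. For the pairs $(s,t)$ it says, by \eqref{cyc}, that $2D1'=\mu$. This
proves the first claim.

Let $D_i=D_{\rho_i,\eta_i}$. Then
\[
2D_1D_2x=\tau\,\ov{\rho_1\eta_2}-\ov{\eta_1\eta_2},\qquad
2D_1D_2s=\tau\,\ov{\rho_1\rho_2s}-\ov{\eta_1\rho_2s}+\om(\mu_2,s)\mu_1 .
\]
Put $\Delta=\rho_1\eta_2-\rho_2\eta_1-\om(\mu_1,\mu_2)$. By \eqref{cyc} we obtain
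$2[D_1,D_2]x=\tau\ov\Delta$ and $2[D_1,D_2]s=\ov{\Delta s}$. These all vanish if and only if $\Delta=0$.
\end{proof}

Call $\tau$ {\it exceptional} if there are $\kappa\in k$ and $p\in C$ with $p^2=0$ such that
$\tau\bar s=\kappa\,\om(p,s)\bar p$ for all $s$. This includes $\tau=0$.

\begin{prop}\label{crit}
If $\tau$ is exceptional, then $\Lg(C,\om,\tau)$ has no admissible family and no Novikov structure. If
$\tau$ is not exceptional and $k$ is algebraically closed, then it has both.
\end{prop}

\begin{proof}
By Lemmas \ref{lift} and \ref{deg0} it is enough to consider admissible families. Let $(D_a)$ be one, and
let $(\rho_a,\eta_a,\mu_a)$ be the data of $D_a$. Let $(\rho,\eta)$ be the pair belonging to $a=1$, and
put $\Theta=\Theta_{\rho,\eta}$. The condition $D_ba-D_ab=[a,b]$ reads
\begin{align}
\rho_ts+\om(\mu_t,s)-\rho_st-\om(\mu_s,t)&=\om(s,t), \label{a1}\\
\eta_s-\rho_xs-\om(\mu_x,s)&=s. \label{a2}
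\end{align}
Setting $t=1$ in \eqref{a1} gives $\rho_s=\rho s+\om(\mu_1,s)$. Reading \eqref{a1} modulo $k$ and using
\eqref{cyc}, we get $\mu_1=0$. Setting $s=1$ in \eqref{a2} gives $\rho_x=\eta-1$. Hence
\[
\rho_s=\rho s,\qquad \eta_s=\eta s+\om(\mu_x,s),\qquad \mu_s=\Theta(s).
\]
As $\Theta(1)=0$, we may regard $\Theta$ as an endomorphism of $X$, and \eqref{a1} becomes $\tr\Theta=-1$.
For $D_s$ and $D_t$, condition \eqref{commute} is
\[
\rho\bigl(\om(\mu_x,t)s-\om(\mu_x,s)t\bigr)=\om(\Theta s,\Theta t).
\]
Taking $s=1$ shows that $\om(\mu_x,t)\rho=0$ for all $t$. So the left side always vanishes. We have
shown that
\begin{equation}\label{nec}
\Theta(1)=0,\qquad \tr\Theta=-1,\qquad \det\Theta=0.
\end{equation}

Suppose that $\tau$ is exceptional, with $p$ as in the definition. Then $pC=kp$. Indeed, otherwise the
nilpotent ideal $pC$ has dimension $2$, so that $C=k\oplus pC$ and $pC=kp+p^2C=kp$ after all. From
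$\Theta(1)=0$ we get $\eta=\nu p+\beta$ with $\nu,\beta\in k$. Therefore $\Theta+\beta\id$ maps $X$ into
$k\bar p$ and kills $\bar p$, so it is nilpotent. Now $\tr\Theta=-1$ forces $\beta=\half$ and
$\det\Theta=\frac14$, contradicting \eqref{nec}.

Conversely, suppose that $\rho,\eta,\zeta\in C$ satisfy \eqref{nec} and
\[
\bar\zeta=\tau\bar\eta,\qquad \rho\zeta=\eta(\eta-1).
\]
Put $D_s=D_{\rho s,\eta s}$ and $D_x=D_{\eta-1,\zeta}$. Then $\mu_s=\Theta(s)$ and $\mu_x=0$, so
\eqref{a1}, \eqref{a2} and \eqref{commute} hold. It remains to find $\rho,\eta,\zeta$ when $k$ is
algebraically closed and $\tau$ is not exceptional.

If $\tau$ is invertible, choose $\rho\in k$ such that $\rho\tau$ has eigenvalues $\pm\half$. Take
$\eta=\half$ and $\zeta=-1/(4\rho)$.

Otherwise $\tau$ is nilpotent and nonzero, so $\tau\bar s=\kappa\,\om(p,s)\bar p$ with $\kappa\ne0$ and
$p\notin k$. If $1,p,p^2$ are independent, take
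\[
\eta=\zeta=0,\qquad \rho=-\frac{p}{\kappa\,\om(p,p^2)}.
\]
If they are dependent, then $k+kp$ is a subalgebra. It has no nonzero element of square zero, since
$\tau$ is not exceptional, so it is isomorphic to $k\times k$. After changing $p$ and $\kappa$, we may
assume that $p$ is an idempotent with $pC=kp$. Take $\eta=p$, $\zeta=0$, and any $\rho$ with
$\kappa\,\om(p,\rho)=1$. In both cases $\Theta(1)=0$, $\Theta(X)\subseteq k\bar p$ and
$\Theta\bar p=-\bar p$. So all the conditions hold.
\end{proof}

\begin{cor}\label{upper}
For each $d\ge9$ there is a $3$-step nilpotent Lie algebra of dimension $d$ without a Novikov structure.
\end{cor}

\begin{proof}
Put $\Ln_9=\Lg_1$. Adjoin central elements $t_1,t_2$ of degree three with $[u_i,v_i]=t_i$. These brackets
do not occur in the Jacobi relations between distinct elements of $\{x,y,u_1,u_2\}$, so we obtain a Lie
algebra $\Ln_{11}$. Put $\Ln_{10}=\Ln_{11}/kt_2$. Lemma \ref{deg0} applies to all three algebras. By Lemma
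\ref{lift}(b), a Novikov structure on one of them would give an admissible family on it, and hence on
the quotient $\Lg_1$. This contradicts Proposition \ref{crit}. For $d\ge12$ take the product of $\Ln_9$,
$\Ln_{10}$ or $\Ln_{11}$ with copies of the three-dimensional Heisenberg algebra, and use Lemma
\ref{product}(a).
\end{proof}

For the classification we need a normal form and an isomorphism criterion.

\begin{prop}\label{normal}
Let $k$ be algebraically closed, and let $\Lg$ be a $3$-step nilpotent Lie algebra of dimension $9$
without a Novikov structure. Then $\Lg$ is isomorphic to some $\Lg(C,\om,\tau)$.
\end{prop}

\begin{proof}
The type of $\Lg$ is $(4,3,2)$, and $\gr\Lg$ has no admissible family. Until the last paragraph we work
in $\gr\Lg$.

Let $K$ be the three-dimensional kernel of the bracket $\Lambda^2V_1\to V_2$. The wedge product is a
symmetric bilinear form on $K$, whose isotropic vectors are the decomposable ones. If its rank is at least
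$2$, then $K$ contains a hyperbolic pair and Proposition \ref{exist}(a) applies. So its radical contains
a plane. This plane consists of decomposable vectors, and hence has a basis $y\wedge u_1$, $y\wedge u_2$.
Complete $y,u_1,u_2$ by $x$ to a basis of $V_1$. A third basis vector of $K$ is orthogonal to the plane,
so it can be taken to be $\alpha\,x\wedge y+\beta\,u_1\wedge u_2$. If $\alpha=0$, then Proposition
\ref{exist}(a) applies again. If $\beta=0$, then $\gr\Lg$ is the product of $ky$ with an algebra of type
$(3,3,2)$, and the family from Proposition \ref{exist}(c) extends by zero. Thus $\alpha\beta\neq0$. After
rescaling $y$, the brackets \eqref{b1} hold for the vector space $C=\langle y,u_1,u_2\rangle$, with $1=y$
and $\om(u_1,u_2)=1$.

Suppose that the map $z\colon X\to V_3$ induced by $s\mapsto[s,1']$ is not injective. We may assume that
$z(u_2)=0$. Define $D$ by $Du_1=1'$ and $Du_1'=\half[x,1']$, with all other basis vectors mapped to zero.
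Since $[1,1']=[u_2,1']=0$, this is a $\half$-derivation, and it commutes with $I_x$. Then $D_x=I_x$,
$D_{u_2}=D$, $D_{u_1}=D_y=0$ is an admissible family, a contradiction. So $z$ is bijective, and we use it
to identify $V_3$ with $X$.

Replacing $x$ by $x+p$ for suitable $p\in C$, and redefining $s'=[x,s]$, we achieve $[x,1']=0$. The Jacobi
identity then gives $[s,t']=[t,s']$. Adding scalars to $u_1$ and $u_2$, we achieve $[u_1,u_2']=0$. Write
$[u_1,u_1']=b\bar u_1-a\bar u_2$ and $[u_2,u_2']=d\bar u_1-c\bar u_2$. The Delone--Faddeev
formulas \cite{DF}
\[
u_1u_2=-ad,\qquad u_1^2=-ac+bu_1-au_2,\qquad u_2^2=-bd+du_1-cu_2
\]
make $C$ a commutative associative algebra with unit $1$, and $[s,t']=\ov{st}$. Define $\tau$ by
$[x,t']=\tau\bar t$. Adding a multiple of $1$ to $x$ adds a scalar to $\tau$, so we may assume
$\tr\tau=0$. Thus $\gr\Lg\cong\Lg(C,\om,\tau)$.

Finally consider the linear map $\Hom(V_1,V_2)\oplus\Hom(V_2,V_3)\to\Hom(\Lambda^2V_1,V_3)$ that sends
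$(D,E)$ to $a\wedge b\mapsto[Da,b]+[a,Db]-E[a,b]$. The two spaces have dimensions $18$ and $12$. The kernel
is isomorphic to the space of $\half$-derivations of degree one, which has dimension $6$ by Lemma
\ref{deg1}. So the map is onto. Let $\psi$ be the $V_3$-component of the bracket of $\Lg$ on $V_1$, and let
$(D,E)$ be a preimage of $-\psi$. Then $\id+D+E$ is an isomorphism $\gr\Lg\to\Lg$.
\end{proof}

\begin{lem}\label{iso}
Put $Q(s)=\om(\tau\bar s,\bar s)$. Then $\Lg(C,\om,\tau)\cong\Lg(C_1,\om_1,\tau_1)$ if and only if there
is an algebra isomorphism $N\colon C\to C_1$ with $Q_1\circ N=Q$.
\end{lem}

\begin{proof}
It suffices to consider graded isomorphisms $\Phi$. The line $k1$ consists of the $a\in V_1$ with
$\dim[a,V_1]\le1$. Its centralizer in $V_1$ is $C$, we have $[1,V_1]=k1'$, and the centralizer of $1'$ in
$V_1$ is $kx+k1$. Hence $\Phi x=\alpha x+\kappa1$ and $\Phi s=\delta Ns$, where $\alpha\delta\ne0$ and $N$
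is a linear bijection with $N1=1$. It follows that $\Phi s'=\alpha\delta(Ns)'$ and
$\Phi\bar s=\alpha\delta^2\,\ov{Ns}$. Such a map is a Lie isomorphism if and only if
\[
\delta\,\om_1(Ns,Nt)=\alpha\,\om(s,t),\qquad \ov{Ns\,Nt}=\ov{N(st)},\qquad
(\alpha\tau_1+\kappa)\ov N=\delta\ov N\tau .
\]
Taking traces gives $\kappa=0$. The first and third conditions can then be satisfied, for some
$\alpha/\delta$, exactly when $Q_1\circ N=Q$, because a traceless $\tau$ is determined by $\om$ and $Q$. The
second says that $Ns\,Nt=N(st)+h(s,t)$ for a bilinear form $h$ on $C$. Associativity gives
$h(s,t)\bar u=h(t,u)\bar s$ for all $s,t,u$, and so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Over an algebraically closed field there are four algebras $C$. We list the exceptional $\tau$ for each,
and compare them by Lemma \ref{iso}.
\begin{itemize}
\item $C=k[u_1,u_2]/(u_1,u_2)^2$. Here $Q$ is any form of rank at most one. The automorphism group $GL_2$
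has two orbits on these, giving $\Lg_1$ and $\Lg_2$.
\item $C=k[t]/(t^3)$, with $u_1=t^2$ and $u_2=t$. Here $p\in ku_1$, so
$Q(\alpha u_1+\beta u_2)=\lambda\beta^2$. Rescaling $t$ gives $\lambda\in\{0,1\}$, that is, $\Lg_3$ and
$\Lg_4$.
\item $C=k^3$, with orthogonal idempotents $u_1,u_2$. Here $p=0$, which gives $\Lg_5$.
\item $C=k\times k[\varepsilon]/(\varepsilon^2)$, with $u_1=(0,\varepsilon)$ and $u_2=(1,0)$. Again
$Q(\alpha u_1+\beta u_2)=\lambda\beta^2$. All automorphisms fix $u_2$, so $\lambda$ is an invariant. This
gives $\Lg_6(\lambda)$.
\end{itemize}
These algebras are defined over any $k$, where they have no Novikov structure by Proposition \ref{crit}
and are pairwise non-isomorphic by Lemma \ref{iso}. If $k$ is algebraically closed, the list is complete
by Propositions \ref{crit} and \ref{normal}.
\end{proof}

\section{Novikov structures on $c$-step nilpotent Lie algebras}

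We again start with existence.

\begin{lem}\label{semi}
Let $\Ln$ carry a Novikov structure, and let $T$ be a derivation of this product with
$(Ta)\cdot b=(Tb)\cdot a$ for all $a,b\in\Ln$. Then $x\cdot a=Ta$, $a\cdot x=x\cdot x=0$ extends it to a
Novikov structure on $kx\ltimes_T\Ln$.
\end{lem}

\begin{proof}
We have $R(x)=0$, and $R(a)$, $R(b)$ commute on $x$ by assumption. Moreover
\[
[x\cdot a,b]+[x,b\cdot a]=[Ta,b]+T(b\cdot a)=(Ta)\cdot b+(Tb)\cdot a=2[x,b]\cdot a .
\]
So Lemma \ref{half} applies.
\end{proof}

We use the notation of de Graaf's classification \cite{GRA}. In particular, $L_{6,21}(\epsilon)$ is given by
\[
[x_1,x_2]=x_3,\quad [x_1,x_3]=x_4,\quad [x_2,x_3]=x_5,\quad [x_1,x_4]=x_6,\quad [x_2,x_5]=\epsilon x_6 .
\]

\begin{prop}\label{six}
Every nilpotent Lie algebra of dimension at most $6$ has a Novikov structure, except possibly
$L_{6,21}(\epsilon)$ with $-\epsilon$ a non-square.
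\end{prop}

\begin{proof}
By Corollary \ref{lower} we may assume that the class is $4$ or $5$. By \cite{GRA}, the algebra is then
$L_{5,6}$ or $L_{5,7}$, the product of one of these with $k$, one of $L_{6,11},\ldots,L_{6,18}$, or
$L_{6,21}(\epsilon)$. In each case $\Ln=\langle x_2,x_3,\ldots\rangle$ is an ideal. We apply Lemma
\ref{semi} with $T=\ad x_1$.

If $[\Ln,\Ln]$ is central in $\Lg$, take $a\cdot b=\half[a,b]$ on $\Ln$; this construction is from
\cite[Section 2]{BU}. It leaves $L_{6,13}$, $L_{6,14}$, $L_{6,15}$ and $L_{6,21}(\epsilon)$ with
$\epsilon\ne0$. In the last case $-\epsilon$ is a square, so we may choose generators that are isotropic for
the form $a\mapsto[a,[a,x_3]]$. We list $T$ and the nonzero products on $\Ln$. They determine the brackets,
and $T$ vanishes on the basis vectors for which no image is shown.
\begin{itemize}
\item $L_{6,13}$: $T\colon x_2\mapsto x_3\mapsto x_5\mapsto x_6$, and $x_4\cdot x_2=-x_5$,
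$x_4\cdot x_3=-x_6$.
\item $L_{6,14}$: $T\colon x_2\mapsto x_3\mapsto x_4\mapsto x_5$, and
\begin{gather*}
x_2\cdot x_2=-\tfrac13x_4,\qquad x_2\cdot x_3=\tfrac13x_5,\qquad x_3\cdot x_2=-\tfrac23x_5,\\
x_2\cdot x_5=x_4\cdot x_3=\half x_6,\qquad x_5\cdot x_2=x_3\cdot x_4=-\half x_6.
\end{gather*}
\item $L_{6,15}$: $T\colon x_2\mapsto x_3\mapsto x_4\mapsto x_5\mapsto x_6$, and $x_2\cdot x_i=x_{i+2}$
for $i=2,3,4$.
\item $L_{6,21}(\epsilon)$: $T\colon x_2\mapsto x_3\mapsto x_4$, $x_5\mapsto x_6$, and
\[
x_2\cdot x_3=-x_3\cdot x_2=\half x_5,\qquad x_2\cdot x_4=\tfrac34x_6,\qquad
x_4\cdot x_2=x_3\cdot x_3=-\tfrac14x_6 .
\]
\end{itemize}
The hypotheses of Lemma \ref{semi} are checked directly from this list. Structures on the filiform
algebras $L_{6,14}$ and $L_{6,15}$ were first given in \cite{BU}.
\end{proof}

For non-existence we rule out even weak Novikov structures. By Lemma \ref{product}(b), the resulting
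examples remain examples after any abelian factor is added.

\begin{prop}\label{two}
Let $\Lg$ be nilpotent and generated by $x_1,x_2$. Put $V=\langle x_1,x_2\rangle$, $w=[x_1,x_2]$, and
$q(a,b)=[a,[b,w]]$ for $a,b\in V$. Suppose that $q(x_1,x_2)\in\ga_5$ and $q(x_i,x_i)\notin\ga_5$ for
$i=1,2$. If $\Lg$ has a weak Novikov structure, then $V$ has a basis $x,y$ with
\[
q(y,y)\in\ga_5,\qquad [y,q(x,y)]\in\ga_6 .
\]
\end{prop}

\begin{proof}
The map $q$ is symmetric by the Jacobi identity. The hypotheses imply that $a\mapsto[a,w]$ is an
isomorphism $V\to\ga_3/\ga_4$ and that $Z(\Lg)\subseteq\ga_4$.

Let $\phi$ be a $\half$-derivation, with $\phi x_1\equiv\alpha x_1+\beta_2x_2$ and
$\phi x_2\equiv\beta_1x_1+\delta x_2$ modulo $\ga_2$. Applying $2\phi$ to $[x_1,[x_2,w]]$ and
$[x_2,[x_1,w]]$ gives
\[
\half\beta_1q(x_1,x_1)+\beta_2q(x_2,x_2)\equiv0\equiv\beta_1q(x_1,x_1)+\half\beta_2q(x_2,x_2)
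\pmod{\ga_5}.
\]
So $\beta_1=\beta_2=0$. It follows from \eqref{comm} that $x_1\cdot x_2\equiv x_2\cdot x_1\equiv0$ and
$x_i\cdot x_i\equiv\alpha_ix_i$ modulo $\ga_2$, for some $\alpha_i\in k$. Then
$x_i\cdot w\equiv w\cdot x_i\equiv\half\alpha_iw$ modulo $\ga_3$. The identity
$(x_i\cdot x_i)\cdot w=(x_i\cdot w)\cdot x_i$ yields $\half\alpha_i^2=\frac14\alpha_i^2$. Hence all
products lie in $\ga_2$, and $R(a)\ga_i\subseteq\ga_{i+1}$ for all $a$ and $i$.

There is now a linear map $f\colon V\to V$ with $a\cdot b\equiv[a,fb]$ modulo $\ga_3$, and $\tr f=1$ by
\eqref{comm}. The $\half$-derivation rule gives $w\cdot b\equiv\half[w,fb]$ modulo $\ga_4$. As
$Z(\Lg)\subseteq\ga_4$, the expression $[[a,fb],fc]$ is symmetric in $b$ and $c$ modulo $\ga_4$. Taking
$a=fb$ shows that $f$ is not invertible. So we can choose $x,y\in V$ with $fx=0$, $fy=y$ and $[x,y]=w$.

Put $\phi=R(y)$. Then $\phi x\equiv w$ and $\phi y\equiv0$ modulo $\ga_3$. Consequently
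\[
\phi w\equiv-\half[y,w]\pmod{\ga_4},\qquad \phi[a,w]\equiv-\tfrac14q(a,y)\pmod{\ga_5}\quad(a\in V).
\]
Thus $y\cdot w\equiv\half[y,w]$ modulo $\ga_4$, and $(y\cdot w)\cdot y\equiv-\frac18q(y,y)$ modulo $\ga_5$.
On the other hand $R(w)$ maps $\Lg$ into $\ga_3$, hence $\ga_3$ into $\ga_5$. So
$(y\cdot y)\cdot w\in\ga_5$, and therefore $q(y,y)\in\ga_5$.

Finally apply $2\phi$ to $[x,[y,w]]=[y,[x,w]]$. Modulo $\ga_6$ this gives
$[w,[y,w]]\equiv-\frac14[y,q(x,y)]$. But the Jacobi identity gives
\[
[w,[y,w]]=[x,q(y,y)]-[y,q(x,y)]\equiv-[y,q(x,y)].
\]
Hence $[y,q(x,y)]\in\ga_6$.
\end{proof}

Define Lie algebras $\Lh_4$ and $\Lh_5$ of dimension $7$ by $[x_1,x_2]=x_3$, $[x_1,x_3]=x_4$,
$[x_2,x_3]=x_5$ and
\begin{align*}
\Lh_4&:\quad [x_1,x_4]=x_6,\quad [x_2,x_5]=x_7,\\
\Lh_5&:\quad [x_1,x_4]=[x_2,x_5]=x_6,\quad [x_1,x_6]=[x_3,x_5]=x_7 .
\end{align*}
They are $4$-step and $5$-step nilpotent, respectively.

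\begin{cor}\label{fourfive}
The Lie algebras $\Lh_4$, $\Lh_5$, and $L_{6,21}(\epsilon)$ with $-\epsilon$ a non-square, have no weak
Novikov structure.
\end{cor}

\begin{proof}
Otherwise let $x$ and $y=\alpha x_1+\beta x_2$ be as in Proposition \ref{two}. In $\Lh_4$ we have
$q(y,y)=\alpha^2x_6+\beta^2x_7$, and in $L_{6,21}(\epsilon)$ we have $q(y,y)=(\alpha^2+\epsilon\beta^2)x_6$.
Neither lies in $\ga_5=0$. In $\Lh_5$ we get $\alpha^2+\beta^2=0$, so $\alpha\ne0$. Since $q$ is
nondegenerate, $q(x,y)=\nu x_6$ with $\nu\ne0$. Then $[y,q(x,y)]=\alpha\nu x_7$ does not lie in $\ga_6=0$.
\end{proof}

For $d\ge7$ let $\Lf_d$ have basis $e_1,\ldots,e_d$. Put $e_i=0$ for $i>d$ and $z=\frac16e_d$, and let the
nonzero brackets be
\begin{align*}
[e_1,e_i]&=e_{i+1}\quad(i\ge2), & [e_2,e_5]&=e_7-z,\\
[e_2,e_i]&=e_{i+2}\quad(i\ge3,\ i\ne5), & [e_3,e_4]&=z .
\end{align*}
Without the terms in $z$, this is a graded Lie algebra with abelian commutator ideal. The terms in $z$ form
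a $2$-cocycle, for which only the triple $(e_1,e_2,e_4)$ has to be checked. So $\Lf_d$ is a $(d-1)$-step
nilpotent Lie algebra. The algebra $\Lf_7$ belongs to the family of examples in \cite{BU}.

\begin{prop}\label{fili}
For every $d\ge7$ the Lie algebra $\Lf_d$ has no weak Novikov structure.
\end{prop}

\begin{proof}
Put $F_i=\langle e_i,\ldots,e_d\rangle$ and $T=\ad e_1$. Let $\phi$ be a $\half$-derivation. It preserves
$F_i=\ga_{i-1}$ for $i\ge3$. Applying it to $[e_2,e_3]=e_5$ shows that $\phi e_2\in F_2$. So $\phi$ is
triangular. Its diagonal entries satisfy $2\lambda_{i+1}=\lambda_1+\lambda_i$ for $2\le i<d$, and
$2\lambda_5=\lambda_2+\lambda_3$. Hence they are all equal. Subtract this scalar from $\phi$, and write
$\phi e_i\equiv\mu_ie_{i+1}$ modulo $F_{i+2}$. Let $\beta=\frac16$ if $d=7$, and $\beta=0$ otherwise. The
brackets with values $e_3,\ldots,e_6$ give
\begin{gather*}
2\mu_3=\mu_2,\qquad 2\mu_4=\mu_1+\mu_3,\qquad 2\mu_5=\mu_1+\mu_4=\mu_3,\\
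2\mu_6=(1-\beta)\mu_1+\mu_5=\beta\mu_2+(1-\beta)\mu_4 .
\end{gather*}
The first line gives $(\mu_2,\mu_3,\mu_4,\mu_5)=(6,3,2,\frac32)\mu_1$, and the second then gives
$(1-10\beta)\mu_1=0$. So $\mu_1=\mu_2=0$, and $\phi F_i\subseteq F_{i+2}$ for all $i$.

Put $a=\phi e_1\in F_3$, $b=\phi e_2\in F_4$ and $f=\phi e_3\in F_5$, with coordinates $a_i,b_i,f_i$. The
brackets $[e_1,e_2]$, $[e_1,e_3]$, $[e_1,e_4]$ and $[e_2,e_3]$ give
\begin{gather}
2f=Tb-T^2a+a_5z,\qquad 2\phi e_4=Tf-a_4z, \label{f1}\\
2\phi e_5=\half T^2f+a_3z=T^2f-(b_4+f_5)z. \notag
\end{gather}
Hence $2f_5=b_4-a_3$ and $T^2f=(4a_3+6f_5)z$. If $d=7$, then $T^2f=6f_5z$, so $a_3=0$. If $d\ge8$, the
coefficient of $e_7$ shows that $f_5=0$. Using also $2\phi e_{i+1}=T\phi e_i$ for $i\ge5$, we find in this
case
\begin{equation}\label{f2}
f\in F_6,\quad b_4=a_3,\quad T^2f=4a_3z,\quad \phi e_5=\tfrac32a_3z,\quad \phi(F_6)=0 .
\end{equation}

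Now suppose that $\Lf_d$ has a weak Novikov structure. Since $e_1\cdot e_2\equiv e_2\cdot e_1$ and
$e_1\cdot e_3\equiv e_3\cdot e_1$ modulo $F_3$, the scalar parts of $R(e_1)$, $R(e_2)$ and $R(e_3)$
vanish. So the formulas above apply to these three operators. As $e_1\cdot e_2=e_3+e_2\cdot e_1$ lies in
$e_3+F_4$, the operator $R(e_2)$ has $a_3=1$. This is a contradiction if $d=7$.

Let $d\ge8$, and put $g=e_3\cdot e_1$ and $h=e_3\cdot e_2$. By \eqref{f2} we have $g,h\in F_6$ and
\[
T^3g=0,\qquad T^2h=4z,\qquad e_2\cdot e_2\in e_4+F_5,\qquad e_5\cdot e_2=\tfrac32z,\qquad h\cdot e_2=0.
\]
The operator $R(e_3)$ has $a=e_4+g$ and $b=e_5+h$. So it kills $F_5$ by \eqref{f2}, and \eqref{f1} gives
\[
2\,e_3\cdot e_3=Th-T^2g,\qquad 2\,e_4\cdot e_3=\half T^2h-z=z .
\]
Therefore $(e_2\cdot e_2)\cdot e_3=\half z$, while $(e_2\cdot e_3)\cdot e_2=(e_5+h)\cdot e_2=\frac32z$.
This is impossible, because $e_3\in\ga_2$.
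\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $c=3$ combine Corollaries \ref{lower} and \ref{upper}. For $c=4$ and $c=5$ the lower bound is
Proposition \ref{six}. For $c\ge6$ it holds because a $c$-step nilpotent Lie algebra has dimension at least
$c+1$. For each $c\ge4$, Corollary \ref{fourfive} or Proposition \ref{fili} provides a $c$-step nilpotent Lie
algebra $\Lg$ of dimension $d_c$ without a weak Novikov structure. By Lemma \ref{product}(b),
$\Lg\times k^{d-d_c}$ has no Novikov structure for any $d\ge d_c$.
\end{proof}

The last step also shows that Proposition \ref{stable} has no analogue in any class $c\ge4$.

\end{document}
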